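\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mC}{\mathcal C}
\newcommand{\mM}{\mathcal M}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\srk}{\operatorname{srk}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}{Notation}

\title{Eigenvalue Obstructions to Perfect Sum-Rank-Metric Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when a code of $t$-tuples of $n\times m$ matrices over $\F_q$, with $2\le n\le m$, can attain the sphere-packing bound for the sum-rank metric. The underlying graph is not distance-regular, so Lloyd's theorem does not apply in its classical form. We prove an approximate version and combine it with $p$-adic information on the spectrum. We show that there is no nontrivial perfect $2$-error-correcting code with $n\ge3$, and no nontrivial perfect $e$-error-correcting code with $n\ge 3e^3$ for any $e\ge2$. For each $e\ge4$, all but finitely many such codes satisfy $n\le e$ and $m\le n+1$. The results hold for all fields and all numbers of blocks, and they do not assume linearity.
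\end{abstract}

\section{Introduction}

A basic question about sum-rank-metric codes is how large they can be for a given minimum distance. The classical bounds were carried over to this metric in~\cite{BGR}. Abiad, Khramova and Ravagnani~\cite{AKR} then showed that the eigenvalues of the sum-rank-metric graph can improve on them, and used this to rule out codes meeting the Singleton bound. Linear and semidefinite programming bounds followed in~\cite{AGKP,AKPZ}.

This paper is about the other classical extremal objects, the \textit{perfect codes}, which meet the sphere-packing bound. They are understood at both ends of the sum-rank metric. In the Hamming metric over a finite field, the only ones correcting $e\ge2$ errors have the parameters of the Golay and binary repetition codes~\cite{Tie}. In the rank metric there are no nontrivial ones~\cite{Chi}. The existence problem in between was raised in~\cite{MP} and is largely open; see~\cite{DRZ}.

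The difficulty is that the graph is not distance-regular~\cite{AKR}. In the Hamming metric, Lloyd's theorem~\cite{Lloyd} forces a polynomial of degree $e$ to have $e$ integer zeros, which is very restrictive. For blocks with $n$ rows, the corresponding polynomial has up to $n$ variables, and it may have many integer zeros.

We show that a univariate condition survives in approximate form. If a perfect code exists, then the eigenvalues of an explicit $e\times e$ tridiagonal matrix lie close to an arithmetic progression. The error does not grow with the number of blocks. Blocks with many rows force the progression to be very sparse, and the two facts conflict.

It follows that a nontrivial perfect code correcting two errors has blocks with at most two rows. For each radius $e\ge2$, only finitely many perfect codes have blocks with more than $e$ rows, counting over all fields, block sizes and lengths. For $e\ge4$ the same holds for blocks with $m\ge n+2$. This falls short of a complete classification, and Remark~\ref{rem:open} lists what remains.

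\paragraph{Outline.}
Section~\ref{sec:2} contains definitions, earlier results and the main theorem. Section~\ref{sec:3} describes the spectrum of a perfect code, and Section~\ref{sec:4} proves the approximate Lloyd theorem. Section~\ref{sec:5} applies it in four ranges of parameters, which are put together in Section~\ref{sec:6}.

\section{Perfect Sum-Rank-Metric Codes}\label{sec:2}

Throughout, $q$ is a power of a prime $p$, and $2\le n\le m$, $t\ge1$, $e\ge2$ are integers. We write $\qb ji$ for the Gaussian binomial coefficient, $[j]=\qb j1$, and $(z;q)_j=\prod_{i=0}^{j-1}(1-q^iz)$. The coefficient of $z^j$ in a series $f$ is $[z^j]f$.

\begin{definition}
Let $\mM=(\F_q^{n\times m})^t$. The \textbf{weight} of $X\in\mM$ is $\srk(X)=\sum_l\rk(X_l)$, and the distance between $X$ and $Y$ is $\srk(X-Y)$. A subset $\mC\subseteq\mM$ is a \textbf{perfect $e$-code} if $|\mC|\ge2$ and the balls of radius $e$ around its elements partition $\mM$. The size of such a ball is denoted by $V$.
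\end{definition}

So the trivial one-word codes are excluded. The distance is the path metric of the graph joining words at distance one, hence a perfect $e$-code has minimum distance at least $2e+1$. This graph is the $t$-th Cartesian power of a bilinear forms graph~\cite{AKR}.

\begin{notation}
Put $Q=q^m$, $w=q^{n-1}$, and
\[
k=[n](Q-1),\quad a=q^n+Q-q-2,\quad b=\frac{(q^n-q)(Q-q)}{q-1},\quad c=q(q+1),\quad \delta=tk .
\]
Here $k,a,b,c$ are the intersection numbers $b_0,a_1,b_1,c_2$ of the bilinear forms graph \cite[Theorem 9.5.2]{BCN}. There are $k$ matrices of rank one and $kb/c$ of rank two. We have $k=a+b+1$, $9\le k<2q^{n+m-1}\le Q^2$, and $Q\le a<2Q$.
\end{notation}

\begin{lemma}\label{lem:size}
At most $\delta^j/j!$ words have weight $j$. If a perfect $e$-code exists, then $V$ is a power of $p$ divisible by $Q^{2e}$. Moreover $\delta>Q^2$, and hence $t>q^{m-n+1}/2$.
\end{lemma}
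\begin{proof}
A word of weight $j$ is a sum of $j$ distinct words of weight one, taken in any order. This gives the first claim. Next, $V|\mC|=Q^{nt}$, and the Singleton bound \cite[Theorem III.2]{BGR} says that $|\mC|\le Q^{nt-2e}$. If $\delta\le Q^2$, then $V\le\sum_{j\le e}Q^{2j}/j!<Q^{2e}$, which is impossible.
\end{proof}

\subsection{Overview of Known Results}

Del Prete, Roccolano and Zullo~\cite{DRZ} study linear perfect codes with square blocks. They obtain non-existence results for two blocks, for radius large in terms of $t$, and under congruence conditions. For $e=2$ and odd $q$, for example, their congruence leaves the classes $t\equiv1,2\pmod q$. Further cases, including spaces with one matrix block and otherwise scalar blocks, are excluded in~\cite{AKPZ}. Shi, Wang and Sol\'e~\cite{SWS,SWS2} prove Lloyd theorems that count the zeros of a multivariate polynomial, and deduce asymptotic non-existence results. We know of no published result that excludes a given radius $e\ge2$ for all $t$.

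\begin{theorem}\label{thm:main}
Let $e\ge2$, and consider the tuples $(q,n,m,t)$ with $2\le n\le m$ for which a perfect $e$-code exists.
\begin{enumerate}
\item Every such tuple has $n<3e^3$. If $e=2$, then $n=2$.
\item Only finitely many have $n>e$.
\item If $e\ge4$, then only finitely many have $m\ge n+2$.
\end{enumerate}
\end{theorem}

Several ideas in the proof are classical. The measure in Section~\ref{sec:3} is Delsarte's dual distribution~\cite{D73}, and Lemma~\ref{lem:kato} is a form of the Kato--Temple inequality~\cite{Kato}. The use of Hermite polynomials and of the near symmetry of Lloyd zeros comes from the work of Bannai~\cite{Ban}, Best~\cite{Best} and Hong~\cite{Hong} on the Hamming metric.

\section{The Spectrum of a Perfect Code}\label{sec:3}

Fix a nontrivial additive character $\psi$ of $\F_q$. For a single matrix $\xi$, let $K_j(\xi)=\sum_{\rk X=j}\psi(\operatorname{tr}\xi^\top X)$ and $\gamma=n-\rk\xi$. Delsarte's formula~\cite{D78} for these eigenvalues is equivalent to
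\begin{equation}\label{eq:gen}
\sum_jK_j(\xi)z^j=\sum_{i=0}^n\qb\gamma i(Qz)^i(z;q)_{n-i}.
\end{equation}
In particular $K_1=Q[\gamma]-[n]$. Also $K_1^2=k+aK_1+cK_2$.

Now let $\xi\in\mM$, with $\gamma_l=n-\rk\xi_l$. Each $X\in\mM$ defines a function $\chi_X(\xi)=\psi(\sum_l\operatorname{tr}\xi_l^\top X_l)$. A function on $\mM$ has \textbf{degree} at most $j$ if it is a linear combination of the $\chi_X$ with $\srk(X)\le j$. Degrees are subadditive under products. The $\chi_X$ are orthonormal for the inner product $\ip\cdot\cdot$ given by the uniform probability measure. Define
\[
U=\sum_l[\gamma_l],\qquad S=\sum_{\srk X=1}\chi_X=QU-t[n],\qquad L=\sum_{\srk X\le e}\chi_X,\qquad Z=\{\xi: L(\xi)=0\}.
\]
The values of $S$ are the eigenvalues of the graph, $S(0)=\delta$, and $L(0)=V$. By \eqref{eq:gen},
\begin{equation}\label{eq:L}
L=\sum_{|\mathbf i|\le e}Q^{|\mathbf i|}g_{\mathbf i}\prod_l\qb{\gamma_l}{i_l},\qquad
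g_{\mathbf i}=[z^{e-|\mathbf i|}]\,\frac{\prod_l(z;q)_{n-i_l}}{1-z}\in\Z ,
\end{equation}
where $\mathbf i\in\{0,\dots,n\}^t$ and $|\mathbf i|=\sum_li_l$. When $\mathbf i$ consists of $j$ ones and $t-j$ zeros, we write
\begin{equation}\label{eq:gj}
g_j=g_{\mathbf i}=[z^{e-j}]\,\frac{(z;q)_n^t}{(1-z)(1-wz)^j}.
\end{equation}

\textit{From now on, $\mC$ is a perfect $e$-code.} Put $\nu(\xi)=|\sum_{X\in\mC}\chi_X(\xi)|^2/(|\mC||\mM|)$. For real functions $f,f'$, put $\ip f{f'}_*=\sum_{\xi\ne0}\nu(\xi)f(\xi)f'(\xi)$.

\begin{lemma}\label{lem:nu}
The function $\nu$ vanishes outside $Z\cup\{0\}$. If $ff'$ has degree at most $2e$, then
\[
\ip f{f'}_*=\ip f{f'}-f(0)f'(0)/V .
\]
\end{lemma}
\begin{proof}
The convolution of the indicators of $\mC$ and of the ball is constant. Taking Fourier transforms gives the first claim. The sum $\sum_\xi\nu(\xi)\chi_X(\xi)$ is $|\mC|^{-1}$ times the number of pairs of codewords with difference $X$. It is therefore $1$ for $X=0$ and $0$ for $1\le\srk(X)\le2e$. Finally, $\nu(0)=1/V$.
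\end{proof}

Call a positive integer $G$ a \textbf{modulus} if $U(\xi)\equiv U(0)\pmod G$ for all $\xi\in Z$. In that case $S(Z)\subseteq\delta+\Delta\Z$ with $\Delta=QG$. Of course $G=1$ is a modulus.

\begin{lemma}\label{lem:mod}
The integer $Q$ divides $g_0$, and $Q/\gcd(g_1,Q)$ is a modulus.
\end{lemma}
\begin{proof}
By \eqref{eq:L} we have $L\equiv g_0+Qg_1U\pmod{Q^2}$. By Lemma~\ref{lem:size}, $L\equiv0\pmod{Q^2}$ on $Z\cup\{0\}$.
\end{proof}

\section{An Approximate Lloyd Theorem}\label{sec:4}

In this section $G$ is a modulus and $\Delta=QG$. We write $d(x)\in[0,\Delta/2]$ for the distance from a real number $x$ to $\delta+\Delta\Z$.

\begin{lemma}\label{lem:kato}
Let $v,r$ be real functions with $(S-x)v=r$ on $Z$. Then
\[
d(x)\,(\Delta-d(x))\,\|v\|_*^2\le\|r\|_*^2+\Delta\,|\ip rv_*| .
\]
\end{lemma}
\begin{proof}
Choose $\alpha\in\delta+\Delta\Z$ with $\alpha\le x<\alpha+\Delta$. On $Z$ we have
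\[
0\le(S-\alpha)(S-\alpha-\Delta)=(S-x)^2\pm(\Delta-2d(x))(S-x)-d(x)(\Delta-d(x)).
\]
Multiply by $v^2\nu$ and sum over $\xi\neq0$.
\end{proof}

Let $J$ be the symmetric tridiagonal $e\times e$ matrix with diagonal $0,a,\dots,(e-1)a$ and off-diagonal entries $\beta_j=\sqrt{jk(t-j+1)}$, for $1\le j<e$.

\begin{theorem}\label{thm:lloyd}
Suppose $t\ge e^2$. Then every eigenvalue $x$ of $J$ satisfies
\[
d(x)\le4e^3q^2\,(k/\Delta+1).
\]
\end{theorem}
\begin{proof}
Let $E_j=\sum\chi_X$, summed over the words with exactly $j$ nonzero blocks, all of rank one. There are $N_j=\binom tjk^j$ such words. Let $F_{j+1}$ be the analogous sum over the words with one block of rank two, $j-1$ blocks of rank one and no other nonzero block. Then $F_1=0$ and $\|F_{j+1}\|^2=jN_jb/c$. The identity for $K_1^2$ gives
\[
SE_j=(j+1)E_{j+1}+ajE_j+k(t-j+1)E_{j-1}+cF_{j+1}.
\]
Write $L=\sum_{j\le e}E_j+R$. Thus $R$ is the sum over those words of the ball that have a block of rank at least two. Let $V'$ be their number, and let $V''=\sum_{j<e}N_j$.

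Since $N_j\ge kN_{j-1}$ for $j\le e$, we have $V''\le\frac98N_{e-1}$ and $V\ge kN_{e-1}$. For $j\le e$ we also have $N_j\ge(1-\binom j2/t)\,\delta^j/j!\ge\delta^j/(2\,j!)$. So Lemma~\ref{lem:size} gives
\[
V'\le\sum_{j=2}^e\frac{\delta^j}{j!}\cdot\frac{j(j-1)}{2t}\le k\sum_{j=2}^e(j-1)N_{j-1}\le\tfrac98ekN_{e-1}.
\]

Let $(y_0,\dots,y_{e-1})$ be a unit eigenvector of $J$ for $x$, and set
\begin{equation}\label{eq:v}
v=\sum_{j<e}y_jE_j/\sqrt{N_j}.
\end{equation}
Then $\|v\|=1$, and the recurrence gives
\[
(S-x)v=\frac{ey_{e-1}}{\sqrt{N_{e-1}}}E_e+c\sum_{j<e}\frac{y_j}{\sqrt{N_j}}F_{j+1}.
\]
In particular $\ip v{Sv}=x$. On $Z$ we may replace $E_e$ by $-\sum_{j<e}E_j-R$. Hence $(S-x)v=r=r_1+r_2$ on $Z$, where
\[
r_1=-\frac{ey_{e-1}}{\sqrt{N_{e-1}}}\sum_{j<e}E_j,\qquad
r_2=c\sum_{j<e}\frac{y_j}{\sqrt{N_j}}F_{j+1}-\frac{ey_{e-1}}{\sqrt{N_{e-1}}}R .
\]
These functions have degree at most $e$, and $r_2$ is orthogonal to $r_1$ and to $v$. We have $\|r_1\|^2\le\frac98e^2$ and $\|r_2\|^2\le2ebc+\frac94e^3k\le\frac{21}{16}e^3q^2k$. By Cauchy--Schwarz, $v(0)^2\le V''$ and $r_2(0)^2\le V'\|r_2\|^2$. Lemma~\ref{lem:nu} now yields
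\begin{equation}\label{eq:norms}
\|v\|_*^2\ge\tfrac78,\qquad\|r\|_*^2\le\tfrac32e^3q^2k,
\end{equation}
as well as
\[
|\ip rv_*|\le\|r_1\|+\|r_2\|\frac{\sqrt{V'V''}}V\le\|r_1\|+\tfrac98\|r_2\|\sqrt{e/k}\le\tfrac12e^3q^2 .
\]
The claim follows from Lemma~\ref{lem:kato}, because $\Delta-d(x)\ge\Delta/2$.
\end{proof}

The spectrum of $J$ is nearly, but not exactly, symmetric. This prevents it from being close to a sparse progression.

\begin{proposition}\label{prop:gap}
Suppose $e\ge3$, $t\ge e^2$ and $q^{m-2}\ge448e^3$. Then every modulus satisfies $G\le900e^3q$.
\end{proposition}
\begin{proof}
Suppose $G>900e^3q$. Let $x_1<\dots<x_e$ be the eigenvalues of $J$, and let $d=\max_id(x_i)$. Theorem~\ref{thm:lloyd} gives $d\le4e^3(2q^{n+1}/G+q^2)<Q/56$.

The off-diagonal part of $J$ has a spectrum symmetric about $0$. By Weyl's inequality, the sums $x_i+x_{e+1-i}$ therefore lie in $[0,2(e-1)a]$. Each is within $2d$ of $2\delta+\Delta\Z$, and $\Delta>2(e-1)a+4d$. So all of them are within $2d$ of the same point. Their average is $(e-1)a$. Hence the numbers $z_i=x_i-(e-1)a/2$ satisfy $|z_i+z_{e+1-i}|\le4d$. Using $|z^3+z'^3|\le\frac32|z+z'|(z^2+z'^2)$, we get
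\[
\Big|\sum_iz_i^3\Big|\le6d\sum_iz_i^2 .
\]
On the other hand, taking traces and using $a^2<4\delta$,
\begin{align*}
\sum_iz_i^3&=3a\sum_j\beta_j^2(2j-e)=\tfrac12ak(t+1-e)e(e-1)(e-2)\ge\tfrac14a\delta e(e-1)(e-2),\\
\sum_iz_i^2&=\tfrac1{12}a^2e(e^2-1)+2\sum_j\beta_j^2\le\tfrac13\delta e(e-1)(e+4).
\end{align*}
Thus $d\ge a(e-2)/(8(e+4))\ge Q/56$, a contradiction.
\end{proof}

\section{Non-Existence Results}\label{sec:5}

\subsection{The case $e=2$}

\begin{theorem}\label{thm:two}
There is no perfect $2$-code with $n\ge3$.
\end{theorem}
\begin{proof}
Put $\tau=t[n]$. By \eqref{eq:gj}, $g_1=1+w-\tau$ and
\[
2(q+1)g_0=(q+1)(\tau^2-2\tau+2)-\tau(qw+1)\equiv(w-1)(w-q)\pmod{g_1}.
\]
Since $Q\mid g_0$ and $n\ge3$, the integer $g=\gcd(g_1,Q)$ divides $q$. By Lemma~\ref{lem:mod} we may take $\Delta=Q^2/g$. Put $K=g(q+2)$ and $\zeta=(c-2)b/c<k$.

From $S^2=\delta+aS+2E_2+cF_2$ we obtain
\begin{equation}\label{eq:L2}
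2L=S^2-(a-2)S-\delta+2-(c-2)F_2=(S-x_1)(S-x_2)-(c-2)F_2,
\end{equation}
where $x_1+x_2=a-2$ and $-\sqrt\delta<x_1<0<x_2<\delta$. Let $\alpha_i$ be a point of $\delta+\Delta\Z$ nearest to $x_i$, and let $d_i=d(x_i)$.

\smallskip\noindent\textit{Step 1: $d_1+d_2<K$.}
For $\{i,j\}=\{1,2\}$, apply Lemma~\ref{lem:kato} with $x=x_i$, $v=S-x_j$ and $r=(c-2)F_2$. We have $\delta>64$, $t\ge2$, and $V\ge1+\delta+\delta k(t-1)/2\ge1+\delta+\delta^2/4$. Together with $v(0)^2\le(1+\delta)\|v\|^2$, this gives
\begin{gather*}
\|v\|_*^2\ge(1-4/\delta)(\delta+x_j^2),\qquad
|\ip rv_*|=\frac{\zeta\delta(\delta-x_j)}V\le\frac{9\delta}{4(t-1)},\\
\|r\|_*^2\le(c-2)^2\delta b/c<(1-2/c)K\Delta\delta .
\end{gather*}
Since $\delta+x_j^2=2+x_j(x_j-x_i)$, we have $\sum_j1/(\delta+x_j^2)\le1/(\delta-2)$. Adding the two inequalities,
\begin{equation}\label{eq:two}
\sum_id_i(\Delta-d_i)\le\Big(1+\frac7\delta\Big)\Delta\Big(\Big(1-\frac2c\Big)K+\frac9{4(t-1)}\Big).
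\end{equation}

We first show that $t\ge2q^2+1$. If $Q=8$, then $2V=2401t^2-1715t+2$, so $t\equiv1,2\pmod{16}$. The value $t=2$ gives $V<Q^4$. Hence $t\ge17$ and $\delta\ge833$. Otherwise $Q\ge16$ and $\Delta\ge8Q$, and \eqref{eq:two} gives $d_1+d_2<3Q/2$. Now $(x_2-x_1)^2=(a-2)^2+4\delta-8$ lies between $4Q^2$ and $4Q^2+4\delta$. So $\alpha_1\ne\alpha_2$ and $x_2-x_1\ge13\Delta/16$, whence $\delta>\Delta^2/7$. Thus $t>(q-1)Q^2/(7q^2)\ge2q^2+1$.

Suppose $d_1+d_2\ge K$. Then the left side of \eqref{eq:two} is at least $K(\Delta-K)$, and therefore
\[
\frac2{q(q+1)}\le\frac{(q+2)q^2}{Q^2}+\frac9{8q^2(q+2)}+\frac7\delta .
\]
For $Q=8$ the right side is below $0.33$, and for $q=2$, $Q\ge16$ it is below $0.17$. For $q\ge3$ it is below $1/q^2$. Each case is a contradiction.

\smallskip\noindent\textit{Step 2: congruences.}
All congruences are now in $\Z_p$. Evaluating \eqref{eq:L2} at $0$ gives $\Phi(\delta)=2V$, where $\Phi(X)=X^2-(a-1+\zeta)X+2$. Explicitly,
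\[
(q+1)\Phi(X)=(q+1)X^2+\big(q^n+Q+2q+3-(q+2)wQ\big)X+2(q+1).
\]
Define $\eta$ by $X_0=(\alpha_1+\alpha_2)/2=(q^n+Q)/2-\eta$. Then $X_0\equiv\delta$ and $\Phi(X_0)\equiv0$ modulo $\Delta/2$. It follows that $2\eta\in\Z$, $\eta\in\Z_p$, $\eta\equiv\tau\pmod p$, and
\begin{equation}\label{eq:h}
h(\eta):=(\eta-1)(\eta-2)+q(\eta^2-2\eta+2)\equiv0\pmod{q^n/2}.
\end{equation}
Step 1 says that $|2\eta-q-4|<g(q+2)$. By \eqref{eq:h}, $\eta$ equals $2+qy$ or $1+qy$ with $y\in\Z_p$ and $2y\in\Z$.

If $\eta=2+qy$, then $p\nmid g_1$. So $g=1$ and $y\in\{0,\frac12,1\}$. The corresponding values of $h(\eta)/q$ are $2$, $(q^2+5q+10)/4$ and $q^2+3q+3$. Then \eqref{eq:h} forces $(q,n,\eta)=(2,3,2)$.

If $\eta=1+qy$, then $h(\eta)/q=1-y+q(q+1)y^2$, so $y\equiv1+q\pmod{q^2/2}$. Moreover $-q-1+2/q<2y<q+3+2/q$. The only solutions are $(q,y)=(2,1)$ and $(3,-\frac12)$. They give $h(\eta)=12$ and $27/2$, so $n=3$ in both cases.

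In the three remaining cases we use the full congruence $\Phi(X_0)\equiv0\pmod{Q^2/(2q)}$. It reads as follows.
\[
\begin{array}{ll}
(q,\eta)=(2,2):&16-11Q/2\equiv0\pmod{Q^2/4},\\
(q,\eta)=(2,3):&8-3Q/2\equiv0\pmod{Q^2/4},\\
(q,\eta)=(3,-\frac12):&1296-542Q\equiv0\pmod{Q^2/3}.
\end{array}
\]
None of these holds for $m\ge3$. This is checked directly for $m\le5$, and for $m\ge6$ it follows by reducing modulo $Q/2$.
\end{proof}

\subsection{The case $n\ge3e^3$}

By Lemma~\ref{lem:mod} and Proposition~\ref{prop:gap}, it is enough to show that $g_0$ and $g_1$ cannot both be divisible by a high power of $p$. Consider the $p$-adically convergent product
\[
\Omega(z)=\prod_{i\ge0}(1-q^iz)=\exp\sum_{i\ge1}\frac{z^i}{i(q^i-1)}\in\Z_p[[z]],
\]
and put $\varphi_j(T)=[z^j]\,\Omega(z)^T/(1-z)\in\mathbb Q[T]$.

\begin{lemma}\label{lem:coprime}
For $e\ge3$, the polynomials $\varphi_e$ and $\varphi_{e-1}$ have no common root.
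\end{lemma}
\begin{proof}
Let $y$ be a common root. Then $y\ne0$, since $\varphi_e(0)=1$. Suppose first that $(q,e)\ne(2,6)$. By Zsigmondy's theorem~\cite{Zs}, some prime $\ell$ divides $q^e-1$ but no $q^i-1$ with $i<e$. Necessarily $\ell>e$. The coefficients of $\varphi_{e-1}$ are $\ell$-integral and its leading coefficient is a unit, so $y$ is $\ell$-integral. But $(\varphi_e-\varphi_{e-1})/T$ is the sum of $1/(e(q^e-1))$ and an $\ell$-integral polynomial, so it does not vanish at $y$.

For $(q,e)=(2,6)$, take $\ell=31$. The polynomial $(\varphi_6-(1+T)\varphi_5)/T$ is $\ell$-integral, with leading coefficient $-1/144$ and constant term $-377/378$. So $y$ is an $\ell$-adic unit. As $\varphi_5-T/155$ is $\ell$-integral, $\varphi_5(y)\ne0$.
\end{proof}

\begin{theorem}\label{thm:rows}
There is no perfect $e$-code with $e\ge3$ and $n\ge3e^3$.
\end{theorem}
\begin{proof}
Put $P_j=j!\prod_{i\le j}(q^i-1)\cdot\varphi_j$. Its coefficients are integers. Indeed, if $\sum_iia_i\le j$, then $\prod_ii^{a_i}a_i!$ divides $j!$, and $\prod_i(q^i-1)^{a_i}$ divides $\prod_{i\le j}(q^i-1)$.

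The coefficients of $\varphi_j$ are positive, and their sum is at most $\exp\sum_i1/(i(2^i-1))<4$. Since $4\,e!\le2^{e(e+1)/2}$, the coefficient sums of $P_e$ and $P_{e-1}$ are below $q^{e(e+1)}$ and $q^{e^2}$, respectively. By Lemma~\ref{lem:coprime} and Hadamard's inequality, their resultant is a nonzero integer of absolute value below $q^{2e^3}$.

By \eqref{eq:gj}, $g_0\equiv\varphi_e(t)$ and $g_1\equiv\varphi_{e-1}(t)$ modulo $w\Z_p$. Since $Q\mid g_0$, the integer $\gcd(g_1,w)$ divides both $P_e(t)$ and $P_{e-1}(t)$, and hence the resultant. As $w>q^{2e^3}$, we conclude that $\gcd(g_1,Q)<q^{2e^3}$. So there is a modulus $G>q^{e^3}>900e^3q$.

Finally, $w\le P_e(t)<q^{e(e+1)}t^e$ gives $t>e^2$. This contradicts Proposition~\ref{prop:gap}.
\end{proof}

\subsection{The case $n>e$}

\begin{theorem}\label{thm:field}
For each $e\ge3$ there is a $q_0$ such that no perfect $e$-code has $n>e$ and $q\ge q_0$.
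\end{theorem}
\begin{proof}
Let $\ord$ be the $p$-adic valuation, normalized by $\ord q=1$. We write $o(1)$ for quantities that tend to $0$ as $q\to\infty$, uniformly in $n,m,t$. A nonzero integer bounded in terms of $e$ has valuation $o(1)$.

The rank enumerator $f(z)$ of $\F_q^{n\times m}$ is congruent to $1-z$ modulo $q$. Put $\mathcal V(T)=[z^e]f(z)^T/(1-z)$, so that $V=\mathcal V(t)$. Then $e!\,\mathcal V\in\Z[T]$, and this polynomial is congruent to $\pm(T-1)\cdots(T-e)$ modulo $q$. Since $q\mid V$, we have $t=h+s$ with $1\le h\le e$ and $\ord s\ge1-o(1)$. Consequently
\[
\ord(\mathcal V(t)-\mathcal V(h))=\ord s+o(1).
\]

Put $\lambda_j=\lfloor j/h\rfloor$ and $\Lambda_j=\lambda_1+\dots+\lambda_j$. Then
\[
\Theta(z):=\frac{(z;q)_n^h}{1-z}=\prod_{j=1}^{nh-1}(1-q^{\lambda_j}z).
\]
Apply \eqref{eq:L} at $\xi=0$ with $h$ blocks. There each $g_{\mathbf i}$ is a coefficient of a subproduct of $\Theta$, so it has valuation at least $\Lambda_{e-|\mathbf i|}$. As $\lambda_j\le e<m$ for $j\le e$, we get $\ord\mathcal V(h)\ge\Lambda_e$. Also $\ord V\ge2em\ge\Lambda_e$. Therefore $\ord s\ge\Lambda_e-o(1)$.

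Return to $t$ blocks, and put $j=e-|\mathbf i|$. Then
\[
g_{\mathbf i}=[z^j]\,(z;q)_n^s\cdot\Theta(z)\prod_l(q^{n-i_l}z;q)_{i_l}^{-1}.
\]
Up to degree $e$, the factor $(z;q)_n^s$ differs from $1$ by integer multiples of $s/e!$. The last product is a product of geometric series in variables $q^uz$, with $u\ge n-|\mathbf i|>j\ge\lambda_j$. Hence
\[
g_{\mathbf i}\in q^{\Lambda_j}(\pm B+q\Z)+(s/e!)\Z,
\]
where $B$ counts the $j$-subsets of factors of $\Theta$ with least total exponent, and $1\le B\le2^e$. Thus $\ord g_{\mathbf i}\ge\Lambda_j-o(1)$. Since $\lambda_e\ge1$, we also have $\ord g_1=\Lambda_{e-1}+o(1)$.

For $\xi\in Z$, expand $V=L(0)-L(\xi)$ by \eqref{eq:L}. Both $V$ and the terms with $|\mathbf i|\ge2$ have valuation at least $2m+\Lambda_{e-2}-o(1)$. So the same holds for $Qg_1(U(0)-U(\xi))$. Hence there is a modulus $G$, a power of $p$, with
\[
\ord G\ge m-\lambda_{e-1}-o(1)\ge m-e+1-o(1)\ge2-o(1).
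\]
Since $t>q/2$ and $m\ge4$, this contradicts Proposition~\ref{prop:gap} for large $q$.
\end{proof}

\begin{proposition}\label{prop:three}
For fixed $q$ and $n\ge4$, perfect $3$-codes exist for only finitely many $m$.
\end{proposition}
\begin{proof}
Write $(z;q)_n^T/((1-z)(1-wz))=\sum_j\Psi_j(T)z^j$. Then $g_1=\Psi_2(t)$ and $g_0=\Psi_3(t)-w\Psi_2(t)$, and the $\Psi_j$ do not depend on $m$. It suffices to show that $\Psi_2$ and $\Psi_3$ have no common root. For then $\gcd(g_1,Q)$ is bounded, while $Q$ and $t$ tend to infinity with $m$, and Proposition~\ref{prop:gap} applies.

The series equals $\exp(-\sum_jp_jz^j/j)$, where $p_j=T\frac{q^{nj}-1}{q^j-1}-1-w^j$. At a common root, $u=p_1$ satisfies $p_2=u^2$ and $p_3=u^3$. Eliminating $T$ gives
\[
u^2+1+w^2=\frac{qw+1}{q+1}(u+1+w),\qquad u^3+1+w^3=\frac{q^2w^2+qw+1}{q^2+q+1}(u+1+w).
\]
Reducing the cubic modulo the quadratic gives $\alpha u=\beta$, where
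\begin{align*}
\alpha&=(2q^3+2q^2+2q+1)w-q(q^3+2q^2+2q+2),\\
\beta&=(w-q)\big((2q^2+2q+1)w+q(q^2+2q+2)\big).
\end{align*}
As $w\ge q^3$, we have $\alpha>0$ and $w\alpha-q\beta=(w-q^2)((q+1)w-q(q^2+2q+2))>0$. So $u$ is real and $u<w/q$.

The quadratic is $u^2-\frac{qw+1}{q+1}u+\frac{(w-1)(w-q)}{q+1}$. For $q=2$ its discriminant is $(-8w^2+40w-23)/9<0$. For $q\ge3$ it decreases on $u\le w/q$, and its value at $w/q$ is $(w-q^2)((q+1)w-q)/(q^2(q+1))>0$. In both cases it has no real root below $w/q$.
\end{proof}

\subsection{The case $m\ge n+2$}

Here the modulus $G=1$ is enough, because the error in Theorem~\ref{thm:lloyd} is small compared with $Q$.

\begin{theorem}\label{thm:wide}
For each $e\ge4$ there is a constant $C$ such that every perfect $e$-code has $q^{m-n-1}\le C$.
\end{theorem}
\begin{proof}
Suppose that there is a sequence of perfect $e$-codes with $q^{n+1-m}\to0$. Then $t\to\infty$, $a/Q\to1$ and $q^2k/Q^2\to0$. Let $x_1<\dots<x_e$ be the eigenvalues of $J$. By Theorem~\ref{thm:lloyd}, each $x_i/Q$ is within $o(1)$ of $\delta/Q+\Z$.

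Put $\sigma=\sqrt\delta/Q>1$ and $D=\operatorname{diag}(0,\dots,e-1)$. Then $J/Q=\sigma H_t+(a/Q)D$. Here $H_t$ has zero diagonal and tends to $H=Y+Y^\top$, where $Y$ has superdiagonal $\sqrt1,\dots,\sqrt{e-1}$ and zeros elsewhere. After passing to a subsequence, $\sigma$ tends to infinity or converges.

\smallskip\noindent\textit{Case 1: $\sigma\to\infty$.}
The eigenvalues $h_1<\dots<h_e$ of $H$ are the zeros of the monic Hermite polynomial $\mathit{He}_e$. For a matrix $M$, let $\langle M\rangle_i=y^\top My$, where $y$ is a unit eigenvector of $H$ for $h_i$. Let $P=Y-Y^\top$, and let $\Pi$ be the projection onto the last coordinate. Then $[H,D]=P$ and
\begin{gather*}
[H,P]=-2(I-e\Pi),\qquad H^2-P^2=4D+2(I-e\Pi),\\
[H,DP+PD]=2P^2-4D+4e(e-1)\Pi .
\end{gather*}
Since $\langle[H,M]\rangle_i=0$ for all $M$, these identities give $\langle\Pi\rangle_i=1/e$, and then $\langle D\rangle_i=(h_i^2+2e-2)/6$.

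The spectrum of $H_t$ is symmetric about $0$, so first-order perturbation theory gives
\[
(x_i+x_{e+1-i})/Q\longrightarrow(h_i^2+2e-2)/3 .
\]
It follows that $h_i^2-h_j^2\in3\Z$ for all $i,j$.

The two lowest coefficients of $\mathit{He}_e$ show that the average of $h_i^{-2}$ over the positive zeros is $1$ for even $e$ and $1/3$ for odd $e$. There are at least two positive zeros. If $e$ is odd, then $0$ is a zero and some $h_i^2$ lies in $(0,3)$, a contradiction. If $e$ is even, then some $h_i^2$ lies in $(0,1)$. But $\sum_ih_i^2=e(e-1)$ shows that the algebraic integers $h_i^2$ are rational, which is again a contradiction.

\smallskip\noindent\textit{Case 2: $\sigma$ converges.}
Now $J/Q$ converges to a tridiagonal matrix with nonzero off-diagonal entries. So the $x_i/Q$ are bounded and uniformly separated.

Let $W=\sum_l\qb{\gamma_l}2$. By \eqref{eq:gen}, $Q^2W=t\qb n2+[n-1]S+F_2$, so $W$ has degree two. Counting pairs of words shows that $\ip{E_j}{F_2E_{j'}}$ is $jbN_j$ if $j=j'$, and $0$ otherwise. Hence the function $v$ in \eqref{eq:v}, formed for $x=x_i$, satisfies
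\[
\ip{v^2}W_*\le\ip{v^2}W\le Q^{-2}\Big(t\qb n2+[n-1]\,|x_i|+eb\Big)=o(1).
\]
By \eqref{eq:norms}, we also have $\|v\|_*^2\ge\frac78$ and $\|(S-x_i)v\|_*^2=o(Q^2)$. As $W$ takes nonnegative integer values, some $\xi\in Z$ has $W(\xi)=0$ and $S(\xi)=x_i+o(Q)$. The $e$ points obtained in this way eventually have distinct values of $U$.

Where $W=0$, all $\gamma_l$ are at most $1$, and \eqref{eq:L} becomes $L=\sum_{j\le e}Q^jg_j\binom Uj$. This polynomial in $U$ has leading coefficient $Q^e/e!$ and $e$ distinct integer zeros. Therefore $e!\,Q^{j-e}g_j/j!\in\Z$ for all $j$. In particular, $Q'=Q/\gcd(Q,e!)$ divides $g_{e-1}$ and $g_{e-2}$. With $\tau=t[n]$, formula \eqref{eq:gj} gives $g_{e-1}=1+(e-1)w-\tau$ and
\begin{align*}
2(q+1)g_{e-2}&=(q+1)\big((\tau-1-(e-2)w)^2+1+(e-2)w^2\big)-\tau(qw+1)\\
&\equiv(w-1)((e-1)w-q)\pmod{g_{e-1}}.
\end{align*}
So $Q'$ divides the positive integer $(e-1)w-q$. Hence $Q<e\cdot e!\,q^{n-1}$, contrary to $q^{n+1-m}\to0$.
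\end{proof}

\section{Applications to the Classification of Perfect Codes}\label{sec:6}

It remains to bound $t$ when the other parameters are fixed. We use Siegel's theorem~\cite{Sie}: if $P\in\Z[T]$ has at least two distinct roots, then the largest prime factor of $P(t)$ tends to infinity with $t$.

\begin{lemma}\label{lem:siegel}
For fixed $q,n,m$ and $e\ge2$, perfect $e$-codes exist for only finitely many $t$.
\end{lemma}
\begin{proof}
We have $V=\mathcal V(t)$, where $\mathcal V\in\mathbb Q[T]$ has leading term $k^eT^e/e!$ and constant term $1$. If $\mathcal V$ had a single root, then it would equal $(1+\alpha T)^e$ with $\alpha\in\mathbb Q$. This would make $e!$ an $e$-th power, although the exponent of $2$ in $e!$ lies strictly between $0$ and $e$. Since $V$ is a power of $p$, the lemma follows from Siegel's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part 1 is the combination of Theorems~\ref{thm:two} and~\ref{thm:rows}. So $n$ is bounded in terms of $e$, and by Lemma~\ref{lem:siegel} it suffices to bound $q$ and $m$.

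For Part 2 we may assume that $e\ge3$. Theorem~\ref{thm:field} bounds $q$. Then Proposition~\ref{prop:three} bounds $m$ if $e=3$, and Theorem~\ref{thm:wide} does so if $e\ge4$. For Part 3, Theorem~\ref{thm:wide} bounds both $q$ and $m-n$.
\end{proof}

\begin{corollary}
Fix $e\ge4$. Then $m$ is bounded over all perfect $e$-codes with $2\le n\le m$. Over each field $\F_q$ there are only finitely many such codes.
\end{corollary}
\begin{proof}
Parts 1 and 3 of Theorem~\ref{thm:main} bound $m$. Now apply Lemma~\ref{lem:siegel}.
\end{proof}

\begin{remark}\label{rem:open}
We have not determined the finite exceptional sets in Theorem~\ref{thm:main} for $e\ge3$, and we do not bound $e$. Apart from those sets, the parameters left open are $n\le e$ when $e\in\{2,3\}$, and $n\le e$ with $m\in\{n,n+1\}$ when $e\ge4$. In all of them a ball of radius $e$ contains an entire block. The polynomials $g_0$ and $g_1$ then have the common root $t=1$, so the argument for a large modulus breaks down. Spaces with blocks of different sizes are not treated here.
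\end{remark}

\end{document}
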